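# When is the pseudovariety DH local?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a pseudovariety **H** of finite groups, let **DH** be the class of finite monoids whose regular $\mathcal D$-classes are groups in **H**. We determine the global of **DH** for every **H**, and deduce a necessary and sufficient group-theoretic condition for **DH** to be local. If **H** is nontrivial and the condition fails, then the global has infinite vertex rank and $\mathbf{DH}*\mathbf D$ is not finitely based. This happens whenever a nontrivial **H** is generated by a finite group or has bounded derived length. We also show that $\mathbf{DAb}*\mathbf D$ is decidable.

## 1. Introduction

Let **V** be a pseudovariety of monoids. Its *global* $g\mathbf V$ consists of the finite categories dividing a member of **V**. It is contained in the class $\ell\mathbf V$ of finite categories whose local monoids lie in **V**. Following Tilson [11], **V** is *local* if $g\mathbf V=\ell\mathbf V$.

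The *vertex rank* of $g\mathbf V$ is the least $n$, if there is one, such that a finite category lies in $g\mathbf V$ whenever its full subcategories with at most $n$ objects do. Otherwise the rank is infinite. Locality means rank 1.

Globals control semidirect products. For a finite semigroup $S$, let $\mathrm{Id}(S)$ be the category whose objects are the idempotents of $S$ and whose arrows are the triples $(e,s,f)$ with $s\in eSf$. Let **D** be the pseudovariety of definite semigroups. The Delay Theorem [11] states that, for nontrivial **V**,
$$S\in\mathbf V*\mathbf D\iff \mathrm{Id}(S)\in g\mathbf V.$$
So if **V** is local, then $\mathbf V*\mathbf D$ is the class $\mathbf{LV}$ of semigroups with all $eSe$ in **V**.

### Previous results

For trivial **H**, the class **DH** is the pseudovariety **J** of $\mathcal J$-trivial monoids. Knast [8] determined $g\mathbf J$, which has vertex rank 2.

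The strongest results for nontrivial **H** are due to Kaďourek [7]. He gave sufficient conditions showing that **DH** is local when **H** is the class of all finite groups, of $p$-groups, of soluble groups or of nilpotent groups. He also showed that **DAb** is not local, where **Ab** is the class of abelian groups.

Costa and Escada proved that several related operators preserve locality [4], and that the idempotent-commuting members of **DH** always form a local pseudovariety [5]. Almeida, Kufleitner and Wächter solved the word problem for $(\omega-1)$-terms over **DAb** [3]. Almeida's recent survey [2, §5] lists the cases **J**, **DG** and **DAb**, and notes that for nonlocal **V** the problem of determining $\mathbf V*\mathbf D$ remains.

To my knowledge, no characterization of the **H** with **DH** local was known, and $g\mathbf{DH}$ had not been determined in any nonlocal case other than Knast's.

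### New results

Write $F(A)$ for the free pro-**H** group on a finite set $A$.

**Definition.** **H** is *rigid* if, for all disjoint finite sets $X,Y,\{t\}$ and all $w\in F(X\cup Y)$,
$$w(X,tYt^{-1})=w(X,Y)\quad\Longrightarrow\quad w\in F(X).$$
Here $tYt^{-1}$ means that each $y\in Y$ is replaced by $tyt^{-1}$. An element $w$ violating this implication is a *witness*.

For example, $y$ is a witness for abelian groups, and $y[x_1,x_2]y^{-1}$ is one for metabelian groups.

**Theorem A.** *Let **H** be a nontrivial pseudovariety of groups.*

1. *If **H** is rigid, then **DH** is local, and so $\mathbf{DH}*\mathbf D=\mathbf{LDH}$.*
2. *If **H** is not rigid, then $g\mathbf{DH}$ has infinite vertex rank. In particular **DH** is not local. Moreover, $\mathbf{DH}*\mathbf D$ has no basis of pseudoidentities in finitely many variables.*

Thus **J** is the only nonlocal **DH** whose global has finite vertex rank. Theorem A rests on an extension of Knast's theorem to all **H**.

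**Theorem B.** *For every **H**, a finite category lies in $g\mathbf{DH}$ if and only if it lies in $\ell\mathbf{DH}$ and satisfies the exchange law (E) of Section 3.*

**Theorem C.** *Let **H** be nontrivial.*

1. *Suppose **H** is generated by groups $G$ for each of which $C_p\wr(G\times G)\in\mathbf H$ for some prime $p$. Then **H** is rigid.*
2. *Suppose there are $d\ge0$ and a finite group $G_0$ such that every member of **H** has a soluble normal subgroup of derived length at most $d$ with quotient in the pseudovariety generated by $G_0$. Then **H** is not rigid.*

Part 1 gives a short proof of the four positive results of Kaďourek listed above. I claim no novelty for the individual examples it covers.

**Theorem D.** *Membership in $g\mathbf{DH}$ and in $\mathbf{DH}*\mathbf D$ is decidable if **H** is generated by a finite group, or is a decidable pseudovariety of abelian groups.*

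In particular, $\mathbf{DAb}*\mathbf D$ is decidable but not finitely based.

### Method

The method resembles a locality-type argument of Dékány, Szendrei and Szittyai [6], whose terminology we borrow. To embed $E$-solid locally inverse semigroups in $\lambda$-semidirect products, they retract a semigroupoid onto its *stable arrows*. They then show that derivations passing through words that are not paths preserve the stable value.

We construct an analogous retraction for each strongly connected set of edges. The obstruction to locality lies in passing from one retraction to the next, and rigidity says that the non-paths arising there can be replaced by walks.

## 2. Preliminaries

Arrows are composed from left to right. Let $\Gamma$ be a finite graph with vertex set $V$ and edge set $A$. An edge $a$ goes from $\iota a$ to $\tau a$. *Paths* are directed, while *walks* may use edges backwards. The free category of paths is $\Gamma^*$. A nonempty $B\subseteq A$ is identified with the subgraph formed by its edges and their endpoints.

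A *labelling* is a functor $\Gamma^*\to C$, written $p\mapsto\bar p$. We call $\bar p$ the *value* of $p$. In the *tautological* labelling, $\Gamma$ is the underlying graph of $C$.

A category $C$ *divides* a monoid $M$ if there are nonempty sets $\delta(f)\subseteq M$, one for each arrow, such that $\delta(f)\delta(g)\subseteq\delta(fg)$, $1\in\delta(1_v)$, and distinct coterminal arrows have disjoint sets. In that case, for every labelling there is a homomorphism $\mu:A^*\to M$ with
$$\mu(p)=\mu(q)\ \Longrightarrow\ \bar p=\bar q\qquad\text{for coterminal paths }p,q. \tag{1}$$
Indeed, choose $\mu(a)\in\delta(\bar a)$. Conversely, (1) for the tautological labelling gives the division $\delta(f)=\{\mu(p):\bar p=f\}$.

We use the standard fact [1] that a finite monoid is in **DH** exactly when it satisfies $(xy)^\omega=(yx)^\omega$ and its subgroups lie in **H**.

The *content* $c(w)$ of a word is its set of letters. A word is *$n$-full on* $B\neq\emptyset$ if it is a product of $n$ words of content $B$. Such a word contains every word over $B$ of length at most $n$ as a (scattered) subword.

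**Lemma 1.** *Let $\equiv$ be a congruence of finite index on $\Gamma^*$, let $\eta:A^*\to G\in\mathbf H$ be a homomorphism, and let $l\geq1$. Suppose that two closed paths at the same vertex are congruent whenever they are $l$-full on the same set and have the same image under $\eta$. Then $\Gamma^*/{\equiv}$ lies in $\ell\mathbf{DH}$.*

*Proof.* For closed paths $x,y$ at a vertex, the hypothesis gives $(xy)^{n!}\equiv(yx)^{n!}$ for large $n$.

Let $K$ be a nontrivial subgroup of the local monoid at $v$. Choose a representative of each element of $K$, and let $B$ be the union of their contents. A suitable power of their product is $l$-full on $B$ and represents the identity of $K$. Hence the closed paths at $v$ that are $l$-full on $B$ and represent elements of $K$ form a semigroup $T$ mapping onto $K$. This map factors through the subgroup $\eta(T)$ of $G$, so $K\in\mathbf H$. ∎

### Profinite walks

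For $B\subseteq A$, the group $F(B)$ is a retract of $F(A)$, obtained by killing the other letters. Hence $F(B)\cap F(B')=F(B\cap B')$.

Let $\Pi_B(u,v)$ be the closure in $F(A)$ of the set of walks from $u$ to $v$ with edges in $B$. The empty walk is allowed when $u=v$. These sets form a groupoid $\Pi_B$, whose elements are always understood to carry their endpoints. Put $\Pi=\Pi_A$.

If $B$ is strongly connected, paths are dense in $\Pi_B(u,v)$. Indeed, in a finite quotient $G$ we have $a^{-1}=r(ar)^{|G|-1}$, where $r$ is a return path for $a$.

A family $\gamma=(\gamma_v)_{v\in V}$ in $F(A\cup\{t\})$ defines a continuous homomorphism $\hat\gamma$ on $F(A)$ by $\hat\gamma(a)=\gamma_{\iota a}\,a\,\gamma_{\tau a}^{-1}$. By cancellation and continuity,
$$\hat\gamma(x)=\gamma_u\,x\,\gamma_v^{-1}\qquad(x\in\Pi(u,v)). \tag{2}$$

**Lemma 2.** *If $B$ is connected and contains the vertices $u,v$, then $F(B)\cap\Pi(u,v)=\Pi_B(u,v)$.*

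*Proof.* For each vertex $q$ of $B$, let $\gamma_q$ be a walk in $B$ from $u$ to $q$, with $\gamma_u=1$. Put $\gamma_q=1$ elsewhere. Then $\hat\gamma$ maps $F(B)$ into $\Pi_B(u,u)$. For $x\in F(B)\cap\Pi(u,v)$, equation (2) gives $x=\hat\gamma(x)\gamma_v\in\Pi_B(u,v)$. The other inclusion is clear. ∎

**Lemma 3.** *Let **H** be nontrivial, let $D\subseteq A$, and let $x\in F(D)\cap\Pi(u,v)$. Then some walk in $D$ joins $u$ to $v$. If **H** is rigid, then $x\in\Pi_D(u,v)$.*

*Proof.* Let $U$ be the set of vertices reachable from $u$ by walks in $D$. Write $D=X\sqcup Y$, where edges of $X$ have both ends in $U$ and edges of $Y$ have neither. Put $\gamma=1$ on $U$ and $\gamma=t$ elsewhere. By (2),
$$x(X,tYt^{-1})=x\,\gamma_v^{-1}.$$
Killing all letters of $A$ gives $\gamma_v=1$. Since **H** is nontrivial, $t\ne1$, so $v\in U$.

Rigidity now gives $x\in F(X)$. If $X=\emptyset$, then $x=1$ and $u=v$. Otherwise apply Lemma 2 to $X$. ∎

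## 3. Stable arrows and the exchange law

Fix a labelling $\Gamma^*\to C$ with $C\in\ell\mathbf{DH}$.

**Lemma 4.** *Let $B$ be strongly connected. There are idempotents $e_v^B$, indexed by the vertices of $B$, with the following properties.*

1. *$e_v^B=\bar z^{\,\omega}$ for every closed path $z$ at $v$ of content $B$.*
2. *$e_u^B\bar p=\bar p\,e_v^B$ for every path $p:u\to v$ in $B$. These "stable arrows" form a groupoid $K_B$ on the vertices of $B$, with identities $e_v^B$.*
3. *There is a continuous functor $\Pi_B\to K_B$, $x\mapsto[x]_B$, with $[p]_B=e_u^B\bar p$ for every such path.*

*Proof.* Choose a closed path $z=a_1\cdots a_n$ of content $B$, and let $z_i=a_{i+1}\cdots a_na_1\cdots a_i$. If $z_i$ and $z_j$ are based at the same vertex $v$, they have the forms $xy$ and $yx$ for closed paths $x,y$ at $v$. So $e_v=\bar z_i^{\,\omega}$ depends only on $v$.

The equalities $z_{i-1}a_i=a_iz_i$ give $e_{\iota a}\bar a=\bar a e_{\tau a}$ for all $a\in B$. Thus the stable arrows form a category with identities $e_v$. Choose $N$ making every $\bar z_i^N$ idempotent. Then $z_{i-1}^N=a_ir$ and $z_i^N=ra_i$ for some path $r$ in $B$. So the stable arrow of $a_i$ is invertible, which proves part 2.

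Another choice of $z$ gives idempotents $e'_v$. The element $e_ve'_v=e'_ve_v$ is an idempotent of the group $K_B(v,v)$, so it equals $e_v$. By symmetry it equals $e'_v$. This proves part 1.

For part 3, fix a vertex $o$ of $B$ and arrows $k_v\in K_B(o,v)$. The group $K_B(o,o)$ is a subgroup of a local monoid of $C$, so it lies in **H**. Therefore $a\mapsto k_{\iota a}\,\bar a\,k_{\tau a}^{-1}$ extends to a continuous homomorphism $\theta:F(B)\to K_B(o,o)$. For $x\in\Pi_B(u,v)$ put $[x]_B=k_u^{-1}\theta(x)k_v$. ∎

**Lemma 5.** *If a path $p$ is $n$-full on $B$ and $n>|V||C|$, then $B$ is strongly connected and $\bar p=[p]_B$.*

*Proof.* Write $p=p_1\cdots p_n$ with each factor of content $B$. Two prefixes $q=p_1\cdots p_i$ and $qz=p_1\cdots p_j$, with $i<j$, have the same end vertex and the same value. Then $z$ is a closed path of content $B$, and $\bar q=\bar q\bar z^{\,\omega}$. Apply parts 1 and 2 of Lemma 4. ∎

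The labelling satisfies the **exchange law** if
$$[x]_B\;e_v^{B'}=e_u^B\;[x]_{B'} \tag{E}$$
for all strongly connected $B,B'$, all vertices $u,v$ common to both, and all $x\in\Pi_B(u,v)\cap\Pi_{B'}(u,v)$. We say that $C$ satisfies (E) if its tautological labelling does.

The law can be expressed with paths. Choose closed paths $z$ at $u$ and $z'$ at $v$, of contents $B$ and $B'$. Choose paths $s_j$ in $B$ and $s'_j$ in $B'$, from $u$ to $v$, with both sequences converging to $x$. For large $j$, the two sides of (E) are the values of the *test paths*
$$z^{j!}\,s_j\,z'^{\,j!}\qquad\text{and}\qquad z^{j!}\,s'_j\,z'^{\,j!}. \tag{3}$$
For trivial **H** the convergence condition is vacuous, and (E) is a form of Knast's identity.

**Lemma 6.** *For fixed $B,B'$, the elements satisfying (E) form a closed subgroupoid of $\Pi_B\cap\Pi_{B'}$. It contains $\Pi_{B\cap B'}(u,v)$ for all common vertices $u,v$.*

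*Proof.* Identities satisfy (E). For $a\in B\cap B'$, both sides equal $e_u^B\,\bar a\,e_v^{B'}$. If $x:u\to v$ and $y:v\to q$ satisfy (E), then
$$[x]_B[y]_B\,e_q^{B'}=[x]_B[y]_{B'}=e_u^B[x]_{B'}[y]_{B'}.$$
Multiplying (E) by $[x]_B^{-1}$ on the left and $[x]_{B'}^{-1}$ on the right gives (E) for $x^{-1}$. Closedness follows from continuity. ∎

**Lemma 7.** *If $C\in g\mathbf{DH}$, then every labelling in $C$ satisfies (E).*

*Proof.* Take $\mu:A^*\to M\in\mathbf{DH}$ as in (1), and view it as a labelling of the one-vertex graph with edge set $A$. In that graph $\Pi_{B\cap B'}=F(B\cap B')$, which contains $x$, and the words (3) are still test paths for $x$. By Lemma 6 they eventually have the same image under $\mu$. By (1) they eventually have the same value in $C$. ∎

## 4. Invariants of words over DH

The reduced factorizations used here adapt those of Almeida and Azevedo for **J** and **DS** [1, Chapter 8].

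A *shape* is a list of $k\geq0$ positions. Position $i$ is either a *block* with a nonempty alphabet $B_i$, or a *letter* $a_i$, in which case we put $B_i=\emptyset$. Also put $B_0=B_{k+1}=\emptyset$.

An *$n$-factorization* of this shape is a product $w_1\cdots w_k$ in which $w_i$ is $n$-full on $B_i$ at blocks and $w_i=a_i$ at letters. The shape is *reduced* if $c(w_i)\not\subseteq B_{i-1}$ and $c(w_i)\not\subseteq B_{i+1}$ for every $i$.

**Lemma 8.** *Every sequence in $A^*$ has a subsequence whose $n$th term has an $n$-factorization of one fixed reduced shape.*

*Proof.* First ignore reducedness and induct on the size of the alphabet. We may assume that the content is a constant set $B$. If $B=\emptyset$, take $k=0$. If the terms are $n$-full for unbounded $n$, use a single block.

Otherwise, repeatedly cutting off the shortest prefix of content $B$ writes each term as $u_1b_1\cdots u_mb_mu_{m+1}$. Here $m$ is bounded, the $b_j$ are letters, and $c(u_j)\subsetneq B$. Pass to a subsequence on which $m$, the $b_j$ and the $c(u_j)$ are constant, and apply induction to each $u_j$ in turn.

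Finally, whenever a block contains the content of a neighbour, absorb that neighbour into it. This process ends in a reduced shape. ∎

**Proposition 9.** *Let $p^{(n)},q^{(n)}\in A^*$. Suppose that every homomorphism from $A^*$ to a member of **DH** agrees on $p^{(n)}$ and $q^{(n)}$ for large $n$. Then, after passing to a subsequence, both words have $n$-factorizations of one reduced shape, their $i$th factors converge in $F(A)$ to elements $g_i$ and $h_i$ respectively, and*
$$x_i:=(g_1\cdots g_i)^{-1}(h_1\cdots h_i)\in F(B_i\cap B_{i+1})\qquad(0\le i\le k).$$

*Proof.* Apply Lemma 8 to the $p^{(n)}$. Fix $m\ge1$ and a homomorphism $\eta:A^*\to G\in\mathbf H$. Let $G_i$ be the subgroup generated by $\eta(B_i\cap B_{i+1})$.

At each block choose a word $z_i$, $m$-full on $B_i$, whose first letter is outside $B_{i-1}$ and whose last letter is outside $B_{i+1}$. At each letter position put $z_i=a_i$.

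Call $w=w_1\cdots w_k$ *admissible* if $w_i=a_i$ at letters, while at blocks $w_i\in B_i^*$ and $z_i$ is a subword of $w_i$. An admissible factorization is an $m$-factorization. Its *signature* is the list of cosets $\eta(w_1\cdots w_i)G_i$ for $1\le i\le k$.

*Claim 1. All admissible factorizations of a word have the same signature.*

Let $w_1\cdots w_k=w'_1\cdots w'_k$ be admissible, with $i$th cuts at positions $l_i$ and $l'_i$. We show by induction that the segment $\sigma_i$ between $l_i$ and $l'_i$ lies in $(B_i\cap B_{i+1})^*$. This is clear when $l_i=l'_i$, in particular for $i=0,k$.

Suppose, by symmetry, that $l_i<l'_i$. Since $\sigma_{i-1}\in B_{i-1}^*$ and $w_i$ has a letter outside $B_{i-1}$, we have $l'_{i-1}<l_i$. So $\sigma_i$ is a nonempty proper suffix of $w'_i$. Hence $i$ is a block and $\sigma_i\in B_i^*$. Since $w_{i+1}$ has a letter outside $B_i$, the word $\sigma_i$ is a proper prefix of $w_{i+1}$. Hence $i+1$ is a block and $\sigma_i\in B_{i+1}^*$.

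*Claim 2. The language $L$ of words having an admissible factorization with a given signature is recognized by a member of **DH**.*

The language is regular, being a finite union of products of regular languages. Choose $l$ larger than $2k$ and than every $|z_i|$. Let $s,s'$ be $l$-full on the same set $D$, with $\eta(s)=\eta(s')$. By Lemma 1, applied to the syntactic congruence, it suffices to show that $rsr'\in L$ implies $rs'r'\in L$.

Take an admissible factorization of $rsr'$. Of the $l$ pieces of $s$, at most $k-1$ are split by a cut, and at most $k$ lie in letter factors. So some piece lies in a block factor $w_i$, and $D\subseteq B_i$.

Suppose part of $s$ lies to the left of $w_i$. An occurrence of $z_{i-1}$ in $w_{i-1}$ ends with a letter outside $B_i$. So that part of $s$ is a suffix of $w_{i-1}$ lying after this occurrence, and its letters belong to $B_{i-1}\cap B_i$. Transferring it to $w_i$ preserves admissibility and the signature. Do the same on the right.

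Now $s$ is a factor of $w_i$. The words $s$ and $s'$ have the same subwords of length at most $l$ and the same image under $\eta$. So replacing $s$ by $s'$ preserves admissibility and the signature. This proves Claim 2.

For large $n$, the $n$-factorization of $p^{(n)}$ is admissible. There are finitely many signatures, so for large $n$ the word $q^{(n)}$ has an admissible factorization with the same signature.

Apply this for $m=1,2,\dots$, taking for $\eta$ the map onto $F(A)/N_m$, where $(N_m)$ is a descending base of open normal subgroups. Choose one index $n_m$ for each $m$, increasing with $m$. By compactness, pass to a subsequence on which all factors converge. Then $x_i\in F(B_i\cap B_{i+1})N_m$ for every $m$, which gives the result. ∎

## 5. Proofs of Theorems B and A(1)

*Proof of Theorem B.* Necessity is Lemma 7. Suppose that $C\in\ell\mathbf{DH}$ satisfies (E) but is not in $g\mathbf{DH}$. Use the tautological labelling.

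Enumerate, up to isomorphism, the homomorphisms $\mu_1,\mu_2,\dots$ from $A^*$ to members of **DH**. Since (1) fails for $\mu_1\times\dots\times\mu_n$, there are coterminal paths $p^{(n)},q^{(n)}$ with different values on which $\mu_1,\dots,\mu_n$ agree.

Apply Proposition 9. Passing to a further subsequence, we may assume that the $i$th factors go from $u_{i-1}$ to $u_i$ in $p^{(n)}$ and from $v_{i-1}$ to $v_i$ in $q^{(n)}$, independently of $n$. Then $u_0=v_0$, $u_k=v_k$ and $x_i\in\Pi(u_i,v_i)$.

By Lemmas 4 and 5, for large $n$ the two values are $P_1\cdots P_k$ and $Q_1\cdots Q_k$. Here $P_i=[g_i]_{B_i}$ and $Q_i=[h_i]_{B_i}$ at blocks, and $P_i=Q_i=\bar a_i$ at letters.

Consider a maximal run $j,\dots,l$ of blocks. It is bounded by letters or by the ends of the paths, so
$$u_{j-1}=v_{j-1},\qquad u_l=v_l,\qquad x_{j-1}=x_l=1.$$
For $j\le i<l$, both $u_i$ and $v_i$ are vertices of $B_i$ and of $B_{i+1}$. Lemma 2 therefore gives
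$$x_i\in\Pi_{B_i}(u_i,v_i)\cap\Pi_{B_{i+1}}(u_i,v_i).$$
Since $g_ix_i=x_{i-1}h_i$, we have $P_i[x_i]_{B_i}=[x_{i-1}]_{B_i}Q_i$ throughout the run.

We claim that $Q_j\cdots Q_i=P_j\cdots P_i\,[x_i]_{B_i}$ for $j\le i\le l$. This holds for $i=j$. If it holds for some $i<l$, then (E) gives
$$
\begin{aligned}
Q_j\cdots Q_{i+1}
&=P_j\cdots P_i\,[x_i]_{B_i}\,e_{v_i}^{B_{i+1}}\,Q_{i+1}\\
&=P_j\cdots P_i\,e_{u_i}^{B_i}\,[x_i]_{B_{i+1}}\,Q_{i+1}\\
&=P_j\cdots P_{i+1}\,[x_{i+1}]_{B_{i+1}}.
\end{aligned}
$$
At $i=l$ we obtain $Q_j\cdots Q_l=P_j\cdots P_l$. Hence $p^{(n)}$ and $q^{(n)}$ have the same value, a contradiction. ∎

*Proof of Theorem A(1).* Let $C\in\ell\mathbf{DH}$, and let $x$ be as in (E). Then $x\in F(B\cap B')\cap\Pi(u,v)$, so $x\in\Pi_{B\cap B'}(u,v)$ by Lemma 3. Lemma 6 gives (E), and Theorem B gives $C\in g\mathbf{DH}$. ∎

## 6. Proof of Theorem A(2)

Let $w(X,Y)$ be a witness and fix $n\ge1$. We construct a category $C\notin g\mathbf{DH}$ whose full subcategories with at most $n$ objects all lie in $g\mathbf{DH}$.

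### The category

Let $Z$ be a graph consisting of cycles $\zeta_y$, for $y\in Y$, each of length $2n+2$. The cycles share a base vertex $m$ and are otherwise disjoint. Orient their edges alternately, with $m$ a source. Then $Z$ has no path of length two, and any $n$ of its vertices span a forest.

Form $\Gamma$ by adding a vertex $o$ with the letters of $X$ as loops, and, for each vertex $v$ of $Z$, edges $a_v,a'_v:o\to v$ and $b_v,b'_v:v\to o$. Put
$$D=X\cup Z,\qquad B=D\cup\{a_v,b_v\}_v,\qquad B'=D\cup\{a'_v,b'_v\}_v.$$
Both $B$ and $B'$ are strongly connected, and $B\cap B'=D$.

Let $x=w(X,(\zeta_y)_y)$. Substituting $t=a_m$ and $t=a'_m$ in the witness equation shows that
$$x\in\Pi_B(o,o)\cap\Pi_{B'}(o,o).$$
Also $x\notin F(X)$: sending the first edge of each $\zeta_y$ to $y$, killing the other edges of $Z$ and fixing $X$ maps $x$ to $w$. Choose a continuous homomorphism $\eta:F(A)\to G\in\mathbf H$ with
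$$\eta(x)\notin P:=\eta(F(X)).$$

A *cut* of a path is a factorization $r_1\cdot r_2$ with $r_1$ in $B$ and $r_2$ in $B'$. It is *good* if $r_1$ ends at $o$ and $\eta(r_1)\in P$. Two cuts of a path are separated by a path in $D$, and if one cut is at $o$, that path is a word in $X$. Hence **if one cut of a path is good, all its cuts are good**.

Let $L$ be the regular set of paths having a good cut. For coterminal paths, put $p\equiv q$ if $rpr'\in L\Leftrightarrow rqr'\in L$ whenever these are paths. Let $C=\Gamma^*/{\equiv}$. This is a finite category, and it has the following replacement property.

**(R)** *If coterminal paths $p,q$ have the same image under $\eta$ and the same content, contained in $B$ or in $B'$, then $p\equiv q$.*

Indeed, a good cut of $rpr'$ falling inside $p$ can be moved to the right end of $p$ if $c(p)\subseteq B$, and to its left end if $c(p)\subseteq B'$. Once the cut is not inside $p$, replacing $p$ by $q$ leaves it good.

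A path that is 2-full on a set contained in neither $B$ nor $B'$ has no cut, so it is not a factor of any member of $L$. Together with (R) and Lemma 1, this shows that $C\in\ell\mathbf{DH}$.

Now take the test paths (3) for $x$. For large $j$, the cut $z^{j!}\cdot s'_jz'^{\,j!}$ is good, whereas $z^{j!}s_j\cdot z'^{\,j!}$ is not. So exactly one test path belongs to $L$, and (E) fails. By Lemma 7, $C\notin g\mathbf{DH}$.

### Its small subcategories

Let $C_W$ be the full subcategory on a set $W$ of at most $n$ vertices. By Theorem B it suffices to verify (E) in $C_W$.

Choose a representative path $\lambda(f)$ in $\Gamma$ for each arrow $f$ of $C_W$. Extend $\lambda$ to paths and to free pro-**H** groups. Consider an instance of (E) in $C_W$, with edge sets $E,E'$ and element $\xi:u\to v$. Applying $\lambda$ to sufficiently late test paths gives paths
$$p=z^Ns\,z'^N,\qquad p'=z^Ns'z'^N$$
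in $\Gamma$, with $N\ge2$, $c(s)\subseteq c(z)$, $c(s')\subseteq c(z')$ and $\eta(s)=\eta(s')=\eta\lambda(\xi)$. We must show that $p\equiv p'$.

The two paths have the same content and the same image under $\eta$. If that content lies in $B$ or in $B'$, apply (R). If neither path has a cut, neither is a factor of a member of $L$, and again $p\equiv p'$.

In the remaining case $z^2$ and $z'^2$ have cuts, so each of $c(z),c(z')$ lies in $B$ or in $B'$. Their union lies in neither, and $z$ precedes $z'$ in a path with a cut. Therefore
$$c(z)\subseteq B,\quad c(z)\not\subseteq B',\qquad c(z')\subseteq B',\quad c(z')\not\subseteq B. \tag{4}$$

It follows that each arrow in $E\cap E'$ is represented by a path in $D$. Such a path is empty, a word in $X$, or a single edge of the forest $Z_W$ spanned by $W$ in $Z$. Thus
$$\lambda(\xi)\in F(X\cup Z_W)\cap\Pi(u,v).$$
By the first assertion of Lemma 3, $u=o$ if and only if $v=o$.

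Suppose $u=v=o$. Since $Z_W$ is a forest, we can choose $\gamma$ with $\gamma_o=1$ and $\hat\gamma(a)=1$ for every $a\in Z_W$. Then (2) gives $\lambda(\xi)=\hat\gamma(\lambda(\xi))\in F(X)$. So in this case $\eta(s)\in P$.

Finally, suppose that $rpr'$ or $rp'r'$ has a cut. By (4), $r$ is a path in $B$ and $r'$ is a path in $B'$. Hence
$$rz^Ns\cdot z'^Nr'\qquad\text{and}\qquad rz^N\cdot s'z'^Nr'$$
are cuts of these two paths, at $v$ and $u$ respectively. By the preceding two paragraphs, one is good exactly when the other is. So $p\equiv p'$, and $C_W\in g\mathbf{DH}$.

Since $n$ was arbitrary, the vertex rank is infinite.

### The semidirect product

Let $S$ be the semigroup consisting of the arrows of $C$ and a zero, with undefined products equal to zero. Define $S_W$ from $C_W$ in the same way. Since $C$ embeds in $\mathrm{Id}(S)$, the Delay Theorem gives $S\notin\mathbf{DH}*\mathbf D$.

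For $|W|\le n$, take a division $\delta$ of $C_W$ into some $M\in\mathbf{DH}$. Adjoin a new zero and a new identity to $M$. The resulting monoid is still in **DH**. To an arrow $(e,s,f)$ of $\mathrm{Id}(S_W)$ assign $\delta(s)$ if $s\neq0$, and $\{0\}$ otherwise. Add the new identity to the sets assigned to identity arrows.

This is a division, because composable arrows with nonzero middle entries have a product with nonzero middle entry. Thus $S_W\in\mathbf{DH}*\mathbf D$.

Any set of at most $n/2$ elements of $S$ lies in such an $S_W$. So $S$ satisfies every pseudoidentity of $\mathbf{DH}*\mathbf D$ in at most $n/2$ variables without belonging to it. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

An equality in a free pro-**H** group can be checked by substitution into any class of groups generating **H**. Note also that $w\in F(X)$ if and only if $w(X,Y)=w(X,1)$.

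*Proof of part 1.* Suppose $w(X,tYt^{-1})=w(X,Y)$, and let $G$ be one of the given generators. In the base group of $C_p\wr(G\times G)$, let $t$ be the indicator function of the diagonal subgroup. The centralizer of $t$ in $G\times G$ is exactly the diagonal.

Substitute $(g_x,g_x)$ for $x\in X$ and $(h_y,1)$ for $y\in Y$. Since $t$ commutes with the values of $X$, the assumed equation says that $t$ commutes with $(w(g,h),w(g,1))$. Hence $w(g,h)=w(g,1)$. This holds for all such $G,g,h$, so $w\in F(X)$. ∎

For $v\in F(Z)$ and $G\in\mathbf H$, let $v(G)$ be the subgroup generated by the values of $v$ in $G$. It is normal.

**Lemma 10.** *Let $\mathcal G$ generate **H**, and let $1\ne v\in F(Z)$. Let $\mathbf H'$ be generated by the groups $G/C_G(v(G))$ for $G\in\mathcal G$. If $\mathbf H'$ is trivial or not rigid, then **H** is not rigid.*

*Proof.* If $\mathbf H'$ is trivial, then $v$ takes central values. It is then a witness with $X=\emptyset$ and $Y=Z$.

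Otherwise lift a witness for $\mathbf H'$ to $w\in F(X\cup Y)$, with $X\cup Y$ disjoint from $Z$. In each $G\in\mathcal G$, conjugating the values of $Y$ leaves $w$ unchanged modulo $C_G(v(G))$. So it leaves $wvw^{-1}$ unchanged.

For some substitution in some $G\in\mathcal G$, the element $w(X,1)^{-1}w(X,Y)$ lies outside $C_G(v(G))$, and hence fails to commute with some value of $v$. So $wvw^{-1}\notin F(X\cup Z)$, and $wvw^{-1}$ is a witness. ∎

*Proof of part 2.* We use the fact that, for every proper subpseudovariety of **H**, some $1\ne v\in F(Z)$ with $Z$ finite vanishes on it.

**Step 1: H is generated by a finite group.** Then **H** is generated by a finite set $\mathcal G$ of isomorphism types, closed under subgroups and quotients. Induct on $|\mathcal G|$. Let $G\in\mathcal G$ have largest order, and let $\mathbf H_0$ be generated by $\mathcal G\setminus\{G\}$. If $G\in\mathbf H_0$, induction applies.

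Otherwise $G$ has a unique minimal normal subgroup $M$, since its proper quotients lie in $\mathbf H_0$. Choose $1\ne v\in F(Z)$ vanishing on $\mathbf H_0$. Then $v(G)=M$. If $M$ is abelian, $\mathbf H'$ is generated by the proper quotient $G/C_G(M)$, and induction and Lemma 10 apply.

If $M$ is nonabelian, we interpolate, in the spirit of Maurer and Rhodes [9]. Let $F=F(Z\cup\{y\})$, a finite group. Let $N$ be the kernel of its map onto the corresponding free group of $\mathbf H_0$, so that $v\in N$. Nonsurjective homomorphisms $F\to G$ kill $N$, and surjective ones map $N$ onto $M$.

Let $K_1,\dots,K_r$ be the distinct kernels of the surjections, and put $M_i=NK_i/K_i$. For $j\ne i$, the image of $K_j$ in $F/K_i$ is a nontrivial normal subgroup, so it contains $M_i$. The iterated commutator of $N$ with all the $K_j$, $j\ne i$, lies in $N\cap\bigcap_{j\ne i}K_j$. It maps onto $M_i$ because $M_i$ is perfect. Hence $N$ maps onto $\prod_iM_i$.

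Choose $w\in N$ congruent to $v$ modulo those $K_i$ that omit $y$, and congruent to $1$ modulo the others. Under every substitution in $G$,
$$w(Z,y)=\begin{cases}v(Z)&\text{if }y\ne1,\\ 1&\text{if }y=1.\end{cases}$$
Also $w$ vanishes on $\mathbf H_0$. So $w$ depends on $y$ but is unchanged by conjugating $y$. It is a witness.

**Step 2: the general case.** Let $\mathbf K_d$ be the pseudovariety of all finite groups satisfying the hypothesis for $d$ and $G_0$. Induct on $d$.

By the Oates–Powell theorem [10], the variety generated by a finite group contains only finitely many critical groups. Every pseudovariety of groups is generated by its critical members. So the case $d=0$ follows from Step 1.

Let $d>0$. We may assume $\mathbf H\not\subseteq\mathbf K_{d-1}$. Choose $1\neq v\in F(Z)$ vanishing on $\mathbf H\cap\mathbf K_{d-1}$. Each $G\in\mathbf H$ has an abelian normal subgroup $T$ with $G/T\in\mathbf K_{d-1}$. Then $v(G)\subseteq T\subseteq C_G(v(G))$. Taking $\mathcal G=\mathbf H$, we get $\mathbf H'\subseteq\mathbf K_{d-1}$. Induction and Lemma 10 finish the proof. ∎

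## 8. Proof of Theorem D

In both cases **H**, and hence $\ell\mathbf{DH}$, is decidable. By Theorem B and the Delay Theorem, it remains to decide (E). There are finitely many choices of $B,B',u,v$, and the groupoids $K_B$ are computable by Lemma 4.

Suppose **H** is generated by a finite group $G$. Then $F(A)$ is the computable finite subgroup of $G^{G^A}$ generated by the projections. The pairs $(x,[x]_B)$ are found by a finite search along paths in $B$, so (E) can be checked directly. This includes trivial **H**.

Now let $\mathbf H\subseteq\mathbf{Ab}$ be nontrivial. Put $D=B\cap B'$, and take $x$ as in (E). By Lemma 3, some walk $d$ in $D$ joins $u$ to $v$. By Lemma 6 we may replace $x$ by $xd^{-1}$, and so assume $u=v$.

Choose a rooted spanning forest of $D$. For each vertex $q$ of $D$, let $\gamma_q$ be the forest walk from its root to $q$, and put $\gamma_q=1$ elsewhere. For $a\in D$, the element $\zeta_a=\hat\gamma(a)$ is a closed walk in $D$. Since $F(A)$ is abelian, (2) gives $x=\hat\gamma(x)$. So $x$ lies in the closed subgroup generated by the $\zeta_a$.

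Conversely, choose paths $r$ in $B$ and $r'$ in $B'$ from $u$ to the base of $\zeta_a$. Then
$$\zeta_a=r\zeta_ar^{-1}=r'\zeta_ar'^{-1}\in\Pi_B(u,u)\cap\Pi_{B'}(u,u).$$
By Lemma 6, (E) is therefore equivalent to the finitely many equalities
$$[r\zeta_ar^{-1}]_B\;e_u^{B'}=e_u^B\;[r'\zeta_ar'^{-1}]_{B'},$$
one for each choice of $B$, $B'$, a common vertex $u$ and an edge $a\in B\cap B'$. Each is checked by evaluating two walks in finite groupoids. ∎

These equalities do not depend on **H**. Hence $g\mathbf{DH}=g\mathbf{DAb}\cap\ell\mathbf{DH}$ for every nontrivial $\mathbf H\subseteq\mathbf{Ab}$.

**Remark.** Theorems A and B require no further hypothesis on **H**, but Theorem C does not determine rigidity in every case. For example, I do not know whether the pseudovariety of all finite groups of a fixed prime exponent $p\ge5$ is rigid.
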